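\documentclass[a4paper,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\Lc}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\wk}{\rightharpoonup}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the loss of compactness of solution orbits in one-dimensional models of phase transitions with mass conservation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We consider the equation $\varrho u_{tt}+\nu u_t+\alpha u=(\sigma(u_x)+u_{xt})_x$ on an interval with fixed ends. If $\varrho=\nu=\alpha=0$, the strain $u_x$ solves a nonlocal ordinary differential equation with mass conservation, whose orbits are known to be relatively compact. We prove, for an explicit multi-stable Lipschitz function $\sigma$, that compactness fails for every other choice of nonnegative coefficients: there is a bounded solution whose strain develops oscillations of fixed amplitude on finer and finer scales. This covers the viscoelastic bar, the bar on an elastic foundation and the viscous diffusion equation. The solution is constructed by an iteration in which small amounts of material change phase at prescribed times.

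\section{Introduction}

\subsection{Motivation}

This paper is concerned with the large time behavior of solutions of the problem
\begin{equation*}
(Q)\ \ \left\{
\begin{array}{ll}
\varrho u_{tt}+\nu u_t+\alpha u=\big(\sigma(u_x)+u_{xt}\big)_x\quad & x\in I:=(0,1),\ t>0,\vspace{6pt}\\
u(0,t)=u(1,t)=0 & t>0,
\end{array}\right.
\end{equation*}
where $\varrho,\nu,\alpha\ge0$ are constants and $\sigma$ is a non-monotone function. We call $w:=u_x$ the strain and $S:=\sigma(w)+w_t$ the stress, and we write $\langle g\rangle:=\int_Ig\,dx$. The strain has the mass conservation property $\langle w(t)\rangle=0$. If $\Phi'=\sigma$, then
\begin{equation}\label{energy}
\frac{d}{dt}\int_I\Big(\frac\varrho2u_t^2+\frac\alpha2u^2+\Phi(u_x)\Big)dx=-\int_I\big(\nu u_t^2+u_{xt}^2\big)\,dx .
\end{equation}

Let us describe the background. When $\varrho=\nu=\alpha=0$, the stress does not depend on $x$, and the strain satisfies
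\begin{equation*}
(P)\qquad w_t=f(w)-\langle f(w)\rangle,\qquad f:=-\sigma .
\end{equation*}
This equation has no smoothing effect. Nevertheless, Hilhorst, Matano, Nguyen and Weber \cite{HMNW} and Ball and \c Seng\"ul \cite{BS} proved that its orbits are relatively compact in $L^1$. Their proofs use monotone rearrangements, and depend on the fact that $(P)$ preserves the order of the values of $w$ at any two points. Park and Pego \cite{PP} later found solutions of $(P)$ that do not converge. These solutions drift along a compact curve of equilibria.

The other cases of $(Q)$ include three classical models, in which the order of the values is not preserved. The case $\varrho>0$, $\nu=\alpha=0$ is the viscoelastic bar. Andrews and Ball \cite{AB} described its asymptotic behavior by means of Young measures, which leaves room for infinitely fine mixtures of phases. Pego \cite{Pe} proved strong convergence when the stress is prescribed at one end. The case $\nu>0$, $\varrho=\alpha=0$ is the viscous diffusion equation
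$$\nu w_t=(\sigma(w)+w_t)_{xx}$$
with no-flux boundary conditions. Novick-Cohen and Pego \cite{NP} proved convergence for it under a nondegeneracy condition on $\sigma$ that goes back to \cite{AB}. The case $\varrho,\alpha>0$, $\nu=0$ is the bar on an elastic foundation. Ball, Holmes, James, Pego and Swart \cite{BHJPS} studied it in order to find out whether a dissipative evolution can create finer and finer microstructure. They found that it can if the nonlinearity is replaced by a spatially averaged one. For the unaveraged equation, Friesecke and McLeod \cite{FM} ruled this out for a class of data of low energy. We refer to \cite{Se} for a survey. Oscillations that are already present in a sequence of initial data are known to persist, see \cite{Tz}; our concern is their creation along a single orbit.

To our knowledge, it was not known for any of these three models whether a bounded orbit can fail to be relatively compact. We will show that it can in all of them. In fact, $(P)$ is the only member of the family $(Q)$ for which compactness holds for general $\sigma$.

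\subsection{Main results}

We assume that $\sigma:\R\to\R$ is locally Lipschitz continuous and satisfies the following conditions.
\begin{itemize}
\item[$\bf(S_1)$] $\sigma(w)=-w^2$ for $|w|\le1$.
\item[$\bf(S_2)$] $\sigma(w)=-\sigma(-w)=|w-6|-2$ for $w\ge2$.
\end{itemize}
For example, we may take $\sigma$ affine on $[-2,-1]$ and on $[1,2]$. Its graph then has four increasing and three decreasing branches.

\begin{definition}
A bounded solution of $(Q)$ is a function $u$ with $u,u_x,u_{xt}\in L^\infty(I\times(0,\infty))$ which vanishes at $x=0,1$ and satisfies the equation in the sense of distributions. Its orbit is the set $\{u_x(t):t\ge0\}\subset L^1(I)$.
\end{definition}

By the usual energy estimate, a bounded solution satisfies \eqref{energy} and is uniquely determined by its initial data.

\begin{theorem}\label{thm:dichotomy}
Assume $\bf(S_1)$, $\bf(S_2)$ and let $\varrho,\nu,\alpha\ge0$. Then the orbits of all bounded solutions of $(Q)$ are relatively compact in $L^1(I)$ if and only if $\varrho=\nu=\alpha=0$.
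\end{theorem}

The ``if'' part is the known result on $(P)$. The next theorem describes how compactness is lost in the remaining cases.

\begin{theorem}\label{thm:main}
Assume $\bf(S_1)$, $\bf(S_2)$, let $(\varrho,\nu,\alpha)\ne(0,0,0)$ and let $0<\eta<1$. Then there exist a bounded solution $u$ of $(Q)$ with $|u_x|\le9$, a measurable set $A\subset I$ with $|A|\ge1-\eta$, and sequences $t_n,T_n\to\infty$ such that
\begin{enumerate}[label=\emph{(\roman*)}]
\item $|u_x(t_n)|\to\frac12$ in $L^\infty(A)$, while $u_x(t_n)\wk0$ weakly$^*$ in $L^\infty(A)$;
\item $u_x(T_n)\to0$ in $L^\infty(A)$;
\item $\|u_x(0)\|_{L^2(I)}+\|u_{xt}(0)\|_{L^2(I)}\le\eta$.
\end{enumerate}
In particular, $u_x(t_n)$ generates on $A$ the Young measure $\frac12(\delta_{-1/2}+\delta_{1/2})$, and has no convergent subsequence in $L^1(I)$.
\end{theorem}

Thus, on almost the whole bar, a mixture of two phases is created and erased infinitely often, and its length scale tends to zero. By rescaling, such behavior occurs arbitrarily close to any given stress law.

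\begin{corollary}\label{cor:dense}
Let $(\varrho,\nu,\alpha)\ne(0,0,0)$, let $\sigma_0$ be locally Lipschitz continuous and let $\eta>0$. Then there is a locally Lipschitz function $\sigma$, with $\sigma=\sigma_0$ outside $(-\eta,\eta)$ and $|\sigma-\sigma_0|\le\eta$, for which $(Q)$ has a bounded solution whose orbit is not relatively compact.
\end{corollary}

\begin{remark}
In view of \cite{NP}, some linear relation between the branches of $\sigma$, such as the evenness in $\bf(S_1)$, is needed for Theorem \ref{thm:dichotomy}. Our proof also uses the corners of $\sigma$ at $\pm6$, and it produces an initial strain that is merely bounded and measurable. It does not decide the question for smooth $\sigma$, in particular for the cubic of \cite{BHJPS}, or for smooth data.
\end{remark}

There are two difficulties. The first is that the total dissipation is finite by \eqref{energy}, so the mixtures have to be created and erased at a vanishing cost. This is done by means of $\bf(S_1)$. If $s'=2ms$, the two strains $m(t)\pm s(t)$ evolve under the same stress. By moving $m$ from $-\delta$ to $\delta$ and back, where $\delta$ is small, we can let a tiny difference $s$ grow to $1/2$ and decay again. The tiny difference, with a new spatial pattern each time, is produced by the left-hand side of $(Q)$. This is the only place where $(\varrho,\nu,\alpha)\neq(0,0,0)$ is used.

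The second difficulty is that half of the material then stays on a decreasing branch of $\sigma$ for a time of order at least $1/\delta$, and errors are amplified exponentially. We overcome this by replacing a small part of the material by particles on the branches in $\bf(S_2)$. By choosing the times at which they pass the corners, we can cancel any small error of bounded variation in $t$, up to a remainder that oscillates rapidly in $x$ and hardly affects the stress.

The idea of driving a solution along a degenerate curve of equilibria by releasing small amounts of an unstable phase is due to Park and Pego \cite{PP}. The passage through the fold of $\sigma$ onto the unstable branch is a canard in the sense of \cite{BCDD}. The removal of errors by fine oscillations is modeled on convex integration \cite{MS,DS}, although here the initial value problem is well posed and the iteration constructs the data.

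The rest of the paper is arranged as follows. In Section 2 we define approximate solutions and state two propositions, one which reduces the error and one which adds a new mixture. They are proved in Sections 3 and 4. In Section 5 we apply them alternately and prove the main results.

\section{Approximate solutions}

We fix the notation in Subsection 2.1, study the equation of a single particle in Subsection 2.2, and state the two propositions in Subsection 2.3. The construction is carried out for all $t\in\R$.

\subsection{Notation}

We set
$$D:=\varrho\,\partial_t^2+\nu\,\partial_t+\alpha,$$
and fix a smooth nondecreasing function $\theta$ with $\theta(t)=0$ for $t\le0$ and $\theta(t)=1$ for $t\ge1$. Unless otherwise stated, $C$ denotes constants that depend only on $\varrho,\nu,\alpha$. Statements about $x$, including suprema, are understood up to null sets.

For a measurable set $E\subset I$, let $\B(E)$ be the space of measurable functions $g$ on $E\times\R$ which are right-continuous and of bounded variation in $t$ and satisfy
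\begin{gather}
\|g\|:=\esssup_{x\in E}\Big(\sup_t|g(x,t)|+|\partial_tg(x,\cdot)|(\R)\Big)<\infty,\nonumber\\
\lim_{T\to\infty}\ \esssup_{x\in E}\ |\partial_tg(x,\cdot)|(\{|t|>T\})=0.\label{tail}
\end{gather}
Here $|\partial_tg|$ is the total variation measure. We write $\B:=\B(I)$. The space $\B(E)$ is a Banach algebra, and convolution in $t$ with an integrable function is a bounded operator on it. Each $g\in\B(E)$ converges uniformly as $t\to\pm\infty$, and we denote the limit at $+\infty$ by $g^\infty(x)$. By \eqref{tail},
\begin{equation}\label{cross}
\|g_1\,g_2(\cdot,\cdot-t_*)\|\to0\ \text{ as }t_*\to\infty,\quad\text{if $g_1^\infty=0$ and $g_2=0$ near $t=-\infty$.}
\end{equation}
We denote by $\Lambda$ the convolution in $t$ with $\frac12e^{-|t|}$. It is the inverse of $1-\partial_t^2$ on bounded functions.

By a \emph{pair} we mean two functions $\lambda=\lambda(t)$ and $Y=Y(x,t)$ in $\B$ such that $Y_{xx}$ is bounded, $Y_x=0$ at $x=0,1$, and the \emph{stress}
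$$S:=\lambda+DY$$
belongs to $\B$ and is continuous in $t$. The function $u=Y_x$ then satisfies $Du=S_x$ and the boundary conditions. Hence it solves $(Q)$ as soon as $w=Y_{xx}$ solves
\begin{equation*}
(ODE)\qquad w_t=S-\sigma(w).
\end{equation*}
For a pair we define the distribution
$$\Lc(\lambda,Y):=(1-\partial_t^2)Y_{xx}+S_t .$$
If $\Lc(\lambda,Y)\in\B$, then translating in time and passing to the limit gives
\begin{equation}\label{limits}
S^\infty=\lambda^\infty+\alpha Y^\infty,\qquad \Lc(\lambda,Y)^\infty=(Y^\infty)_{xx}.
\end{equation}

\subsection{The equation of a single particle}

For $|w|\le1$, Problem $(ODE)$ reads $w_t=S+w^2$. We need the following perturbation result.

\begin{lemma}\label{lem:perturb}
Let $K,c>0$ and $t_0\in[-\infty,\infty)$. Let $S,v\in\B(E)$ be continuous and $C^1$ in $t$, respectively, and let $r:=S+v^2-v_t\in\B(E)$. Assume that $\|v\|\le K$, that $r=0$ for $t\le t_0$, and that
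$$|\{t>t_0:v(x,t)>-c\}|\le K\quad\text{for }x\in E.$$
Then there are $r_0,C_1>0$, depending only on $K$ and $c$, with the following property. If $\|r\|\le r_0$, the equation $w_t=S+w^2$ has a solution $w\in\B(E)$ with $\|w-v\|\le C_1\|r\|$ and $w=v$ for $t\le t_0$.
\end{lemma}

\begin{proof}
For $g\in\B(E)$ vanishing for $t\le t_0$, set
$$Gg(t):=\int_{t_0}^t\exp\Big(2\int_s^tv\Big)g(s)\,ds\quad(t>t_0),\qquad Gg(t):=0\quad(t\le t_0).$$
The kernel is at most $e^{2K(K+c)}e^{-2c(t-s)}$, which bounds $\sup|Gg|$. The bounded function $p:=\partial_tGg=2v\,Gg+g$ satisfies
$$\partial_tp=2vp+\big(2(Gg)\,\partial_tv+\partial_tg\big).$$
Thus $p$ is obtained by applying the same kernel to the measure in parentheses. This bounds $\int|p|\,dt$ and shows that $Gg$ satisfies \eqref{tail}. Hence $G$ is bounded in the norm of $\B(E)$ by a constant depending only on $K,c$. For small $\|r\|$, the map $g\mapsto G(g^2+r)$ is a contraction of the ball of radius $2\|G\|\|r\|$. Its fixed point $g$ gives $w:=v+g$.
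\end{proof}

Next we consider the outer branches. A \emph{history} consists of a sign $j\in\{\pm1\}$ and a transition time $\tau\in[-\infty,\infty]$. With a history we associate the functions
$$(z,b)(t):=(4j,-1)\ \text{ for }t<\tau,\qquad (z,b)(t):=(8j,1)\ \text{ for }t\ge\tau .$$

\begin{lemma}\label{lem:outer}
Let $S$ be continuous on $\R$ with $|S|\le1$, and let $(j,\tau)$ be a history. Then
\begin{equation}\label{outer}
w(t):=\begin{cases}
4j+2je^{t-\tau}-\displaystyle\int_t^\tau e^{t-s}S(s)\,ds& t<\tau,\vspace{6pt}\\
8j-2je^{\tau-t}+\displaystyle\int_\tau^te^{s-t}S(s)\,ds& t\ge\tau
\end{cases}
\end{equation}
solves $(ODE)$ and satisfies $3\le|w|\le9$ and $\sigma(w)=b(w-z)$.
\end{lemma}

\begin{proof}
Both integrals are bounded in modulus by $1-e^{-|t-\tau|}$. Hence $3\le jw\le6$ for $t<\tau$ and $6\le jw\le9$ for $t\ge\tau$, and $\sigma(w)=b(w-z)$ by $\bf(S_2)$. The function $w$ is continuous, and differentiation gives $w_t=S-b(w-z)$.
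\end{proof}

We set
\begin{equation}\label{defq}
q:=w-2w(S+w^2)\ \text{ if }|w|\le1,\qquad q:=z+bS\ \text{ if $w$ is given by \eqref{outer}}.
\end{equation}
Differentiating $(ODE)$ once, we find in both cases that
\begin{equation}\label{second}
(1-\partial_t^2)w=q-S_t .
\end{equation}
Therefore the relation $Y_{xx}=w$ is equivalent to $\Lc(\lambda,Y)=q$.

\subsection{The two steps of the iteration}

\begin{definition}\label{def:state}
Let $\frac12\le\kappa<1$, $0<\delta<1$ and $\e>0$. A $(\kappa,\delta,\e)$-state consists of
\begin{enumerate}[label=\emph{(\alph*)}]
\item a pair $(\lambda,Y)$ whose stress satisfies $\sup|S|<1$;
\item a set $A\subset I$ which is a finite union of open intervals with disjoint closures;
\item a solution $w\in\B(A)$ of $w_t=S+w^2$ with $\sup|w|<1$, whose limits as $t\to\pm\infty$ are negative and bounded away from zero;
\item a history for each $x\in I\setminus A$, measurable in $x$, such that the finite transition times lie in a bounded set;
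\item a function $Z\in W^{2,\infty}(I)$ with $Z_x=0$ at $x=0,1$.
\end{enumerate}
We define $w$ on $I\setminus A$ by \eqref{outer} and $q\in\B$ by \eqref{defq}, we put $b^\infty:=0$ on $A$, and we require:
\begin{itemize}
\item[$\bf(H_1)$] $h:=\Lc(\lambda,Y)-\kappa q$ belongs to $\B$, and $\|h\|\le\e$;
\item[$\bf(H_2)$] $d:=Z_{xx}-\kappa b^\infty(1+\alpha Z)$ satisfies $\|d\|_{L^\infty}\le\e$;
\item[$\bf(H_3)$] $\lambda^\infty=-\delta^2$, and $Y^\infty=Z=0$ on $A$;
\item[$\bf(H_4)$] $(1+\alpha)\big(\|Y^\infty+\delta^2Z\|_{L^\infty}+\|Z\|_{L^\infty}\big)<\frac18$.
\end{itemize}
\end{definition}

The number $1-\kappa$ is the fraction of the material that will be replaced in later steps. The function $Z$ describes the response of the material outside $A$ to a slow change of the stress. Conditions $\bf(H_2)$, $\bf(H_3)$ say that this response is not felt on $A$. By \eqref{limits} and $\bf(H_3)$,
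\begin{equation}\label{rest}
S^\infty=-\delta^2,\quad w^\infty=q^\infty=-\delta,\quad h^\infty=\kappa\delta,\quad d=0\qquad\text{on }A.
\end{equation}

In the next two propositions, $C_0\ge1$ and $\delta_*\in(0,\frac18)$ are constants that depend only on $\varrho,\nu,\alpha$. Tildes mark the objects that belong to the new state.

\begin{proposition}[Reduction of the error]\label{prop:correct}
Consider a $(\kappa,\delta,\e)$-state. Let $\ell>0$, $\kappa<\tilde\kappa<1$ and $\gamma:=\tilde\kappa-\kappa$, and assume that
\begin{equation}\label{small}
12\,\e\,e^{\|S\|}\le\gamma .
\end{equation}
Then there is a $(\tilde\kappa,\delta,C_0\delta/\gamma)$-state such that
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\tilde A\subset A$, and the components of $\tilde A$ have length at most $\ell$;
\item the points which lie in $A\setminus\tilde A$ or whose history is changed form a set of measure at most $3\gamma$;
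\item $\|\tilde S-S\|\le\delta$, and $|\tilde w-w|\le\delta$ on $\tilde A\times\R$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Creation of a mixture]\label{prop:mix}
Let $(\varrho,\nu,\alpha)\ne(0,0,0)$ and $0<\tilde\delta\le\delta\le\delta_*$. Then there is $\ell=\ell(\delta,\tilde\delta)>0$ with the following property. Consider a $(\kappa,\delta,\e)$-state such that $\e\le1$ and the components of $A$ have length at most $\ell$, and let $T\in\R$. Then there is a $(\kappa,\tilde\delta,C_0(\e+\delta))$-state with the same set $A$ and the same histories such that
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\tilde S=S$ for $t\le T$, $\ \tilde w=w$ on $A$ for $t\le T$, and $\|\tilde S\|\le\|S\|+C_0$;
\item for some $t_*>T$ and some $\chi:A\to\{\pm1\}$,
$$\Big|\tilde w(\cdot,t_*)-\frac\chi2\Big|\le C_0\delta\ \text{ on }A,\qquad\Big|\int_{A\cap(0,x)}\chi\Big|\le\delta\ \text{ for all }x\in I.$$
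\end{enumerate}
\end{proposition}

\section{Proof of Proposition \ref{prop:correct}}

In Subsection 3.1 we realize a given small function as the average of $q$ over a family of histories. In Subsection 3.2 we prepare the passage from such a family to a single history at each point. The proposition is proved in Subsection 3.3.

\subsection{Families of histories}

\begin{lemma}\label{lem:family}
Let $S,g\in\B$ and $a\in L^\infty(I)$. Assume that $S$ is continuous in $t$, that $|S|\le1$ and that
$$(\|g\|+\|a\|_{L^\infty})\,e^{\|S\|}\le\tfrac14.$$
Then for every $\delta>0$ there is a measurable family of histories, indexed by $(x,\xi)\in I\times[0,1)$, whose finite transition times lie in a bounded set, and such that the averages $\bar q:=\int_0^1(z+bS)\,d\xi$ and $\bar b:=\int_0^1b\,d\xi$ satisfy
$$\|\bar q-g\|\le\delta,\qquad\bar q^\infty=g^\infty,\qquad\bar b^\infty=a.$$
\end{lemma}

\begin{proof}
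We give half of the labels $\xi$ the sign $+1$ and the other half the sign $-1$. If $M_\pm(x,t)$ is the measure of the set of labels with $j=\pm1$ and $\tau\le t$, then
\begin{equation}\label{averages}
\bar q=-S+4(M_+-M_-)+2S(M_++M_-),\qquad\bar b=2(M_++M_-)-1 .
\end{equation}
We first look for nondecreasing functions $M_\pm$ with values in $[0,\frac12]$ for which $\bar q=g$ and $\bar b^\infty=a$. Let $N_g(x,t)$ and $N_S(x,t)$ be the measures of $(t,\infty)$ with respect to $|\partial_tg(x,\cdot)|$ and $|\partial_tS(x,\cdot)|$, and set
$$R:=\Big(\frac{|a|}2+N_g\Big)e^{N_S},\qquad\mu:=\frac{a+|a|}2-R,\qquad\beta:=\frac{g-2S\mu}4 .$$
Since $R\ge|a|/2$, we have $|\mu|\le R\le\frac14$, and hence $|\beta|\le\frac14$. Moreover $\mu^\infty=a/2$. As $N_S$ is continuous in $t$,
$$\partial_t\mu=e^{N_S}|\partial_tg|+R\,|\partial_tS|\ge|\partial_tg|+|\mu||\partial_tS|.$$
Consequently,
$$|\partial_t\beta|\le\tfrac14\big(|\partial_tg|+2|\mu||\partial_tS|+2\,\partial_t\mu\big)\le\partial_t\mu .$$
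Thus $M_\pm:=\frac14+\frac12(\mu\pm\beta)$ belong to $\B$, are nondecreasing in $t$ and take values in $[0,\frac12]$. For these functions, \eqref{averages} gives $\bar q=4\beta+2S\mu=g$ and $\bar b^\infty=2\mu^\infty=a$.

Now we replace $M_\pm$ by its limit at $-\infty$ for $t<-T$, and by its limit at $+\infty$ for $t\ge T$. This preserves monotonicity and the limits. By \eqref{tail}, it changes $\bar q$ by at most $\delta$ in norm if $T$ is large. Finally, we take
\begin{align*}
&j=1,&&\tau=\inf\{t:M_+(x,t)\ge\xi\}&&\text{for }\xi<\tfrac12,\\
&j=-1,&&\tau=\inf\{t:M_-(x,t)\ge\xi-\tfrac12\}&&\text{for }\xi\ge\tfrac12 .
\end{align*}
This family has the distribution functions $M_\pm$, and $\tau\in[-T,T]\cup\{\pm\infty\}$.
\end{proof}

\subsection{Weakly small errors}

The following selection lemma is standard in the theory of Young measures.

\begin{lemma}\label{lem:select}
Let $G(x,\xi,t)$ be a bounded Borel function on $I\times[0,1)\times\R$, possibly vector-valued. Then there are measurable maps $\xi_l:I\to[0,1)$ such that
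$$G(x,\xi_l(x),t)\wk\int_0^1G(x,\xi,t)\,d\xi\quad\text{weakly$^*$ in $L^\infty(I\times\R)$ as }l\to\infty.$$
\end{lemma}

\begin{proof}
We may assume that $\int_0^1G\,d\xi=0$, and we extend $G$ periodically in $\xi$. For $\psi\in C_c(I\times\R)$, let $F_n(x)$ be the Fourier coefficients in $\xi$ of $F:=\int G\psi\,dt$. Then
$$\int_0^1\Big|\int_IF(x,lx+p)\,dx\Big|^2dp=\sum_{n\ne0}\Big|\int_IF_n(x)e^{2\pi inlx}dx\Big|^2\to0$$
by the Riemann--Lebesgue lemma and dominated convergence. We apply this to a countable set of functions $\psi$ that is dense in $L^1$, and sum with rapidly decreasing weights. This yields numbers $p_l$ such that the fractional part of $lx+p_l$ is a suitable $\xi_l(x)$.
\end{proof}

We call a sequence $g_k\in\B$ \emph{weakly null} if it is bounded in $\B$, satisfies \eqref{tail} uniformly in $k$, and tends to zero weakly$^*$ in $L^\infty(I\times\R)$. In this case also $g_k^\infty\wk0$ weakly$^*$ in $L^\infty(I)$.

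\begin{lemma}\label{lem:linear}
There is a linear map which assigns to each $g\in\B$ a pair $(\lambda_g,Y_g)$ with $\Lc(\lambda_g,Y_g)\in\B$, such that
$$\|\lambda_g\|+\|Y_g\|+\|DY_g\|+\|\Lc(\lambda_g,Y_g)-g\|\to0$$
as $g$ runs through any weakly null sequence.
\end{lemma}

\begin{proof}
Let $\lambda$ and $V$ be the bounded solutions, for $t\in\R$, of
\begin{gather*}
\lambda'+\lambda=\langle g\rangle,\\
V_{xx}-\varrho V_t-\nu V=g-\langle g\rangle,\qquad V_x|_{x=0,1}=0,\qquad\langle V\rangle=0 .
\end{gather*}
If $\varrho>0$ and $\Gamma$ is the Neumann heat kernel of $I$, then
$$V(x,t)=-\frac1\varrho\int_0^\infty\!\!\int_Ie^{-\nu s/\varrho}\big(\Gamma(x,y,s/\varrho)-1\big)g(y,t-s)\,dy\,ds.$$
If $\varrho=0$, then $V(x,t)=\int_I\Gamma_0(x,y)g(y,t)\,dy$ with a continuous Green function $\Gamma_0$. We set $\lambda_g:=\lambda$ and $Y_g:=Y:=\Lambda V$. Since $Y_{tt}=Y-V$, we have
\begin{align*}
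Y_{xx}&=\Lambda(g-\langle g\rangle)+\varrho Y_t+\nu Y,\\
DY&=-\varrho V+(\varrho+\alpha)Y+\nu Y_t,\\
\Lc(\lambda,Y)-g&=-\lambda+\nu Y+(\varrho+\alpha)Y_t .
\end{align*}
In both cases, each of the four functions $\lambda$, $\varrho V$, $Y$, $Y_t$ has the form
$$\mathcal Kg(x,t)=\int_\R\int_IK(x,y,s)\,g(y,t-s)\,dy\,ds,$$
where $x\mapsto K(x,\cdot,\cdot)$ is continuous from $[0,1]$ to $L^1(I\times\R)$. Such an operator maps $\B$ into itself with norm at most $\max_x\|K(x,\cdot,\cdot)\|_{L^1}$, and $\mathcal Kg$ is continuous in $t$. Hence $(\lambda,Y)$ is a pair.

It remains to show that $\|\mathcal Kg_k\|\to0$ if $g_k$ is weakly null. By the bound on the operator norm, we may assume that $K$ is smooth and has compact support in $s$. Then $\mathcal Kg_k$ and $\partial_t\mathcal Kg_k$ are equicontinuous and tend to zero pointwise, hence locally uniformly on $[0,1]\times\R$. Furthermore, $\mathcal Kg_k$ satisfies \eqref{tail} uniformly in $k$. These two facts give $\|\mathcal Kg_k\|\to0$.
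\end{proof}

\begin{lemma}\label{lem:flat}
Let $F\subset[0,1]$ be a finite union of closed intervals. Let $a_l\wk0$ weakly$^*$ in $L^\infty(I)$, with $a_l=0$ outside $F$. Then there are $y_l\in W^{2,\infty}(I)$, with $y_l=0$ outside $F$ and $y_l'(0)=y_l'(1)=0$, such that
$$\|y_l\|_{L^\infty}+\|y_l''-a_l\|_{L^\infty}\to0.$$
\end{lemma}

\begin{proof}
On a component $[x_1,x_2]$ of $F$ with $x_1<x_2$, the function $\int_{x_1}^x(x-y)a_l(y)\,dy$ tends to zero in $C^1$. We define $y_l$ by subtracting from it the cubic polynomial with the same values and first derivatives at $x_1$ and $x_2$. This polynomial tends to zero in $C^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:correct}}

\begin{proof}[\bf Proof of Proposition \ref{prop:correct}]
\emph{Step 1: the new histories.} By \eqref{small} and $|\alpha Z|<\frac18$, Lemma \ref{lem:family} applies to $h/\gamma$ and $d/(\gamma(1+\alpha Z))$. It gives a family of histories with
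\begin{equation}\label{family}
\|\gamma\bar q-h\|\le\delta,\qquad\gamma\bar q^\infty=h^\infty,\qquad\gamma\bar b^\infty(1+\alpha Z)=d.
\end{equation}
For an integer $k\ge1/\ell$, let $\tilde A$ be the set of $x\in A$ for which the fractional part of $kx$ lies in $(0,\kappa/\tilde\kappa)$, and let $F:=[0,1]\setminus\tilde A$. Then (i) holds.

To each $x\in F$ and each label $\xi$ we assign a history as follows. If $x\in A\setminus\tilde A$, we take the member $(x,\xi)$ of the family. If $x\notin A$, we keep the old history for $\xi<\kappa/\tilde\kappa$, and take the member $(x,(\tilde\kappa\xi-\kappa)/\gamma)$ otherwise. We apply Lemma \ref{lem:select} to the resulting functions $z+bS$ and $b^\infty$, extended by zero to $\tilde A$, together with $\one_{\{\xi\ge\kappa/\tilde\kappa\}}$. The new history at $x\in F$ is the one with label $\xi_l(x)$, and we denote its functions by $\tilde z,\tilde b$.

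Below, $o(1)$ denotes a quantity whose norm tends to zero if we take first $\limsup_{l\to\infty}$ and then $k\to\infty$. The set in (ii) has measure at most $\gamma/\tilde\kappa+o(1)\le2\gamma+o(1)$.

\medskip\noindent
\emph{Step 2: the new pair.} Let $\hat q:=q$ on $\tilde A$ and $\hat q:=\tilde z+\tilde bS$ on $F$, and write
$$g:=\tilde\kappa\hat q-\kappa q-\gamma\bar q=g_1+g_2,\qquad g_1:=(\tilde\kappa\one_{\tilde A}-\kappa\one_A)(q-\bar q).$$
The function $g_1$ does not depend on $l$ and is weakly null as $k\to\infty$. By \eqref{rest} and \eqref{family},
\begin{equation}\label{g1}
|g_1^\infty|\le\delta+\kappa\delta/\gamma\le\delta/\gamma.
\end{equation}
The function $g_2$ vanishes on $\tilde A$. It equals $\tilde\kappa(\hat q-\bar q)$ on $A\setminus\tilde A$ and $\tilde\kappa\hat q-\kappa q-\gamma\bar q$ outside $A$. For fixed $k$, it therefore tends to zero weakly$^*$ as $l\to\infty$. Since the finite transition times lie in a fixed bounded set, $g_2$ is weakly null.

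Let $(\lambda_g,Y_g)$ be given by Lemma \ref{lem:linear}, and let $y$ be obtained by applying Lemma \ref{lem:flat} to $g_2^\infty$. By linearity, $\lambda_g$, $Y_g$, $DY_g$ and $\Lc(\lambda_g,Y_g)-g$ are $o(1)$. By \eqref{limits} we also have $(Y_g^\infty)_{xx}=g^\infty+o(1)$, so that
\begin{equation}\label{static}
y-Y_g^\infty=o(1),\qquad(y-Y_g^\infty)_{xx}=-g_1^\infty+o(1).
\end{equation}
We define
$$\tilde\lambda:=\lambda+\lambda_g-\theta\lambda_g^\infty,\qquad\tilde Y:=Y+Y_g+\theta\,(y-Y_g^\infty).$$
Then $\tilde\lambda^\infty=-\delta^2$, the function $\tilde Y^\infty=Y^\infty+y$ vanishes on $\tilde A$, and $\tilde S-S=o(1)$.

We apply Lemma \ref{lem:perturb} on $\tilde A$ with the stress $\tilde S$, $v=w$ and $t_0=-\infty$, so that $r=\tilde S-S$. Its constants depend only on the old state, by Definition \ref{def:state}\,(c). We obtain $\tilde w$ with $\tilde w-w=o(1)$ in $\B(\tilde A)$. On $F$ we have $\tilde q-\hat q=\tilde b(\tilde S-S)$ and $\|\tilde b\|\le3$. Thus $\tilde q-\hat q=o(1)$ in $\B$. Using \eqref{static}, we get
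\begin{align*}
\tilde h=\Lc(\tilde\lambda,\tilde Y)-\tilde\kappa\tilde q
&=\kappa q+h+g-(\theta-\theta'')g_1^\infty-\tilde\kappa\hat q+o(1)\\
&=(h-\gamma\bar q)-(\theta-\theta'')g_1^\infty+o(1).
\end{align*}
By \eqref{family} and \eqref{g1}, $\|\tilde h\|\le C\delta/\gamma+o(1)$.

\medskip\noindent
\emph{Step 3: the new function $Z$.} Set
$$a:=(\tilde\kappa\tilde b^\infty-\kappa b^\infty-\gamma\bar b^\infty)(1+\alpha Z).$$
By \eqref{rest} and \eqref{family}, $\bar b^\infty=0$ on $A$. Hence $a=0$ on $\tilde A$, and $a\wk0$ as $l\to\infty$. Let $y_1$ be obtained by applying Lemma \ref{lem:flat} to $a$, and put $\tilde Z:=Z+y_1$. Then $\tilde Z=0$ on $\tilde A$. Since $Z_{xx}=(\kappa b^\infty+\gamma\bar b^\infty)(1+\alpha Z)$ by \eqref{family}, we have
$$\tilde d=y_1''-a-\tilde\kappa\alpha\tilde b^\infty y_1=o(1).$$

Finally we choose $k$, and then $l$, sufficiently large. Then $\bf(H_1)$--$\bf(H_3)$, (ii) and (iii) hold. The strict inequalities in (a), (c) and $\bf(H_4)$ persist because $S$, $w$, $Y^\infty$ and $Z$ change by $o(1)$. This completes the proof.
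\end{proof}

\section{Proof of Proposition \ref{prop:mix}}

In Subsection 4.1 we construct a mixture that emerges from the rest values \eqref{rest}. In Subsection 4.2 we add it to the given state at a late time. In this section, $O(\delta)$ denotes a function whose norm in $\B$ or $\B(A)$ is at most $C\delta$.

\subsection{A mixture that emerges from rest}

Let $\ell\le\delta$. We go through the components of $A$ from left to right, and on each of them we give $\chi$ the sign opposite to that of its integral over the preceding ones (either sign if this integral is zero). Then
\begin{equation}\label{balance}
\Big|\int_0^x\chi\one_A\Big|\le\ell\quad\text{for all }x\in I.
\end{equation}
Since the components have disjoint closures, $\chi$ extends to a smooth function on $[0,1]$ with $\chi'(0)=\chi'(1)=0$. We define $X$ by
$$X''=\chi\one_A-\langle\chi\one_A\rangle,\qquad X(0)=X'(0)=0.$$
Then $X'(1)=0$ and $|X|\le2\ell$.

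Let $t_0<0$ be defined by $\frac12e^{2\delta t_0}=\delta$. For $L>1-t_0$ we set
$$m(t):=-\delta+2\delta\,\theta(t+L+1)-(\delta+\tilde\delta)\,\theta(t),\qquad\varphi(t):=c_L\,\theta'(t+L).$$
Thus $m=-\delta$ for $t\le-L-1$, $\ m=\delta$ on $[-L,0]$, and $m=-\tilde\delta$ for $t\ge1$. Let $s$ be the solution of
\begin{equation}\label{seq}
s'=2ms+D\varphi,\qquad s=0\ \text{ for }t\le-L.
\end{equation}
Integrating by parts, we obtain for $-L+1\le t\le0$
$$s(t)=e^{2\delta t}\,(4\varrho\delta^2+2\nu\delta+\alpha)\,c_L\,e^{2\delta L}\int_0^1e^{-2\delta r}\theta'(r)\,dr .$$
Since $(\varrho,\nu,\alpha)\ne(0,0,0)$, we can choose $c_L$ so that $s(0)=\frac12$. Then $c_L\to0$ as $L\to\infty$, and
$$s(t)=\frac12\exp\Big(2\int_0^tm\Big)\quad\text{for }t\ge-L+1.$$
On this half-line, $s$ increases to a maximum that is at most $\frac12e^{2\delta}$ and then decreases to zero. For $t\ge t_0$, the functions $m$ and $s$ do not depend on $L$.

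We put
$$\hat s:=\theta(t-t_0)\,s,\qquad\lambda_1:=m'-m^2-s^2+\delta^2 .$$
We fix $L$ so large that $\|\varphi^{(i)}\|\,(1+\|\chi\|_{C^2})\le\delta$ for $0\le i\le4$, and that the variation of $s$ on $[-L,-L+1]$ is at most $\delta$. Clearly $m^{(i)}=O(\delta)$ for $0\le i\le4$. Hence \eqref{seq} and the algebra property give
\begin{equation}\label{slow}
\begin{gathered}
\|s\|+\|\lambda_1\|\le C,\qquad\sup|\lambda_1|\le\tfrac14+C\delta,\qquad s-\hat s=O(\delta),\\
s^{(i)},\ \hat s^{(i)},\ \lambda_1^{(i)}=O(\delta)\quad\text{for }1\le i\le3 .
\end{gathered}
\end{equation}
Here we have used that $s-\hat s$ is supported in $\{t\le t_0+1\}$, where the variation of $s$ is at most $C\delta$. Now we define
$$Y_1:=\lambda_1Z+\varphi\chi+\kappa\hat sX,\qquad S_1:=\lambda_1+DY_1 .$$
Then $(\lambda_1,Y_1)$ is a pair that vanishes for $t\le-L-1$, and
\begin{equation}\label{newrest}
\lambda_1^\infty=\delta^2-\tilde\delta^2,\qquad Y_1^\infty=(\delta^2-\tilde\delta^2)Z .
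\end{equation}

\begin{lemma}\label{lem:model}
If $\ell$ is sufficiently small in terms of $\delta$ and $\tilde\delta$, then the equation
$$\partial_tw_1=-\delta^2+S_1+w_1^2$$
has a solution $w_1\in\B(A)$ with $w_1=-\delta$ for $t\le-L-1$, $\ w_1^\infty=-\tilde\delta$ and $w_1=\chi s+O(\delta)$. Moreover, if
$$q_1:=w_1-2w_1\partial_tw_1+\delta\ \text{ on }A,\qquad q_1:=b^\infty S_1\ \text{ on }I\setminus A,$$
then
\begin{equation}\label{modelerror}
S_1=(1+\alpha Z)\lambda_1+O(\delta),\qquad\Lc(\lambda_1,Y_1)-\kappa q_1=\lambda_1d+O(\delta).
\end{equation}
\end{lemma}

\begin{proof}
On $A$ we have $Z=0$ and $\chi^2=1$. By \eqref{seq}, the function $v:=m+\chi s$ satisfies
$$v_t-v^2=m'-m^2-s^2+\chi D\varphi=-\delta^2+S_1-r,\qquad r:=\kappa XD\hat s .$$
We have $r=0$ for $t\le t_0$, $\ \|r\|\le C\ell$ and $\|v\|\le C$. The set of $t>t_0$ where $v>-\tilde\delta/2$ lies in a bounded interval that depends only on $\delta$ and $\tilde\delta$. For $\ell\le\ell(\delta,\tilde\delta)$, Lemma \ref{lem:perturb} therefore gives a solution with $\|w_1-v\|\le\tilde\delta/2$ and $w_1=v$ for $t\le t_0$. By \eqref{newrest} we have $(w_1^\infty)^2=\tilde\delta^2$, and so $w_1^\infty=-\tilde\delta$. Furthermore,
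$$\partial_tw_1=v_t+r+(w_1^2-v^2)=O(\delta).$$
Hence $q_1=\chi s+O(\delta)$ on $A$.

By $\bf(H_2)$, $\bf(H_4)$ and $\e\le1$, we have $|Z|\le1$ and $|Z_{xx}|\le3$. Thus \eqref{balance}, \eqref{slow} and the choice of $L$ yield
\begin{gather*}
S_1=(1+\alpha Z)\lambda_1+O(\delta),\qquad\partial_tS_1=O(\delta),\\
(1-\partial_t^2)(Y_1)_{xx}=\lambda_1Z_{xx}+\kappa s\chi\one_A+O(\delta).
\end{gather*}
On the other hand, $q_1=b^\infty(1+\alpha Z)\lambda_1+s\chi\one_A+O(\delta)$ on the whole of $I$. Subtracting $\kappa q_1$, we obtain \eqref{modelerror}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mix}}

\begin{proof}[\bf Proof of Proposition \ref{prop:mix}]
Let $t_*$ be so large that $t_*-L-1$ exceeds $T$ and all finite transition times. We write $g^*(x,t):=g(x,t-t_*)$, and $o(1)$ now refers to the norm as $t_*\to\infty$. Set
$$\tilde\lambda:=\lambda+\lambda_1^*,\qquad\tilde Y:=Y+Y_1^*,\qquad\tilde Z:=Z.$$
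Then $\tilde S=S+S_1^*$, and $\tilde q=q+q_1^*$ outside $A$.

On $A$, the function $v:=w+w_1^*+\delta$ satisfies
$$r:=\tilde S+v^2-v_t=2(w+\delta)(w_1^*+\delta).$$
This vanishes for $t\le t_*-L-1$, and it is $o(1)$ by \eqref{cross} and \eqref{rest}. For $t>t_*-L-1$, the function $w+\delta$ is uniformly small. Hence $v\le-\tilde\delta/2$ there, except in a time interval whose length does not depend on $t_*$. Lemma \ref{lem:perturb} gives a solution $\tilde w$ of $\tilde w_t=\tilde S+\tilde w^2$ with
$$\tilde w=w\ \text{ for }t\le t_*-L-1,\qquad\tilde w=v+o(1),\qquad\tilde w_t=v_t+o(1).$$
Using \eqref{cross} again, we find on $A$
$$\tilde q=v-2vv_t+o(1)=q+q_1^*-2(w+\delta)\partial_tw_1^*-2w_t(w_1^*+\delta)+o(1)=q+q_1^*+o(1).$$
Together with \eqref{modelerror} and \eqref{slow}, this shows that
$$\|\tilde h\|\le\|h\|+\|\lambda_1d\|+C\delta+o(1)\le C(\e+\delta)$$
for large $t_*$. This is $\bf(H_1)$. Condition $\bf(H_2)$ is unchanged. Conditions $\bf(H_3)$ and $\bf(H_4)$ follow from \eqref{newrest}, which gives $\tilde Y^\infty+\tilde\delta^2Z=Y^\infty+\delta^2Z$.

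It remains to check (a) and (c) of Definition \ref{def:state}. For $t\ge t_*-L-1$, we deduce from \eqref{limits}, $\bf(H_4)$, \eqref{slow} and Lemma \ref{lem:model} that
$$|\tilde S|\le\tfrac18+\tfrac98\cdot\tfrac14+C\delta+o(1),\qquad|\tilde w|\le\tfrac12+C\delta+o(1)\ \text{ on }A.$$
Both bounds are less than $1$ if $\delta_*$ is small and $t_*$ is large. The limit of $\tilde w$ at $-\infty$ is that of $w$, and $\tilde w^\infty=-\tilde\delta+o(1)$. Thus we have obtained a state.

Assertion (i) follows from the construction and $\|S_1\|\le C$. Assertion (ii) follows from \eqref{balance}, Lemma \ref{lem:model} and $s(0)=\frac12$.
\end{proof}

\section{Proof of Theorems \ref{thm:dichotomy} and \ref{thm:main}}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
\emph{Step 1: the iteration.} Let $0<\eta_0\le\eta/3$, and set for $n\ge0$
$$\kappa_n:=1-2^{-n}\eta_0,\qquad\gamma_n:=\kappa_{n+1}-\kappa_n,\qquad K_n:=1+n(C_0+1),\qquad\e_n:=\frac{\gamma_n}{12}\,e^{-K_n}.$$
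We choose $\delta_n>0$ such that
$$\delta_0\le\min\{\delta_*,\e_0\},\qquad\delta_{n+1}\le\frac{\delta_n}2,\qquad C_0\Big(\frac{C_0\delta_n}{\gamma_n}+\delta_n\Big)\le\e_{n+1}.$$
We construct by induction $(\kappa_n,\delta_n,\e_n)$-states, whose objects carry the index $n$, with $\|S_n\|\le K_n$. For $n=0$ we take $A=I$, $\lambda=-\delta_0^2$, $Y=Z=0$ and $w=-\delta_0$. Then $h=\kappa_0\delta_0$ and $d=0$.

The $n$-th state satisfies \eqref{small} with $\gamma=\gamma_n$. We apply Proposition \ref{prop:correct} with $\tilde\kappa=\kappa_{n+1}$ and $\ell=\ell(\delta_n,\delta_{n+1})$, and call the new set $A_{n+1}$. By \eqref{rest}, we can choose $T_n\ge\max\{n,t_{n-1}\}$, where $t_{-1}:=0$, such that the resulting state satisfies $|w(\cdot,T_n)|\le2\delta_n$ on $A_{n+1}$. Then we apply Proposition \ref{prop:mix} with $\tilde\delta=\delta_{n+1}$ and $T=T_n$. This gives the $(n+1)$-th state, a time $t_n>T_n$ and a function $\chi_n$. By construction,
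\begin{equation}\label{cauchy}
|S_{n+1}-S_n|\le\delta_n\ \text{ on }I,\qquad|w_{n+1}-w_n|\le\delta_n\ \text{ on }A_{n+1},\qquad\text{for }t\le T_n.
\end{equation}

\medskip\noindent
\emph{Step 2: the limit.} Let $A:=\bigcap_nA_n$. Then $|A|\ge1-3\sum_n\gamma_n\ge1-\eta$. By \eqref{cauchy}, $S_n$ converges to a function $S$ uniformly on $I\times(-\infty,T]$ for each $T$. In the same way, $w_n$ converges on $A$. By the Borel--Cantelli lemma, the history of almost every $x\notin A$ is independent of $n$ for large $n$. For such $x$, formula \eqref{outer} and $|S_n|\le1$ show that $w_n(x,t)$ converges for each $t$. Hence $w_n\to w$ for a.e.\ $x\in I$ and all $t$. The limit satisfies $|w|\le9$, and it solves $(ODE)$ with the stress $S$.

By \eqref{second} and $\bf(H_1)$,
$$(1-\partial_t^2)\big((Y_n)_{xx}-w_n\big)=h_n-(1-\kappa_n)q_n .$$
Since $|q_n|\le9$, applying $\Lambda$ gives
$$|(Y_n)_{xx}-w_n|\le\e_n+9(1-\kappa_n)\to0 .$$
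The functions $u_n:=(Y_n)_x$ vanish at $x=0,1$ and satisfy $Du_n=(S_n)_x$. They converge boundedly to $u(x,t):=\int_0^xw(y,t)\,dy$. Therefore $u$ vanishes at $x=0,1$, and
$$Du=S_x,\qquad S=\sigma(u_x)+u_{xt}.$$
Thus $u$ is a bounded solution of $(Q)$.

\medskip\noindent
\emph{Step 3: the large time behavior.} We have $T_n<t_n\le T_i$ for $i>n$, and $\sum_{i>n}\delta_i\le\delta_n$. Hence \eqref{cauchy} and Proposition \ref{prop:mix} imply
$$\Big|w(t_n)-\frac{\chi_n}2\Big|\le(C_0+1)\delta_n,\qquad|w(T_n)|\le3\delta_n\qquad\text{on }A.$$
The primitives of $\chi_n\one_{A_{n+1}}$ tend to zero uniformly, and $|A_{n+1}\setminus A|\to0$. So $\chi_n\wk0$ on $A$. This proves (i) and (ii).

At $t=0$, \eqref{cauchy} gives $|S|\le3\delta_0$, and $|w|\le3\delta_0$ on $A$. Outside $A$ we have $|w|\le9$ and $|w_t|\le3$. Since $\delta_0\le\eta_0$ and $|I\setminus A|\le3\eta_0$, assertion (iii) holds if $\eta_0$ is sufficiently small.

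Finally, by (i), any Young measure generated by $u_x(t_n)$ on $A$ is supported in $\{\pm\frac12\}$ and has mean zero. It therefore equals $\frac12(\delta_{-1/2}+\delta_{1/2})$, and no subsequence converges strongly.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:dichotomy}]
If $(\varrho,\nu,\alpha)\ne(0,0,0)$, we apply Theorem \ref{thm:main}. If $\varrho=\nu=\alpha=0$, then $w=u_x$ solves $(P)$, and its orbit is relatively compact by \cite{HMNW,BS}. We recall the reason. All particles solve the same scalar equation, so $w(x,t)$ is a nondecreasing function of $w(x,0)$ for each $t$. These functions are uniformly bounded, and the assertion follows from Helly's theorem and dominated convergence.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:dense}]
Let $\sigma_1$ satisfy $\bf(S_1)$, $\bf(S_2)$, and let $u$ be the corresponding solution from Theorem \ref{thm:main}. For $r>0$, set $\sigma(w):=\sigma_0(0)+r\sigma_1(w/r)$ for $|w|\le9r$ and $\sigma:=\sigma_0$ for $|w|\ge10r$, and interpolate linearly in between. Since $|u_x|\le9$, the function $ru$ solves $(Q)$ with this $\sigma$, and its orbit is not relatively compact. The remaining requirements hold for small $r$.
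\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} G. Andrews and J. M. Ball, Asymptotic behaviour and changes of phase in one-dimensional nonlinear viscoelasticity, \emph{J. Differential Equations} 44 (1982), 306--341.

\bibitem{BHJPS} J. M. Ball, P. J. Holmes, R. D. James, R. L. Pego and P. J. Swart, On the dynamics of fine structure, \emph{J. Nonlinear Sci.} 1 (1991), 17--70.

\bibitem{BS} J. M. Ball and Y. \c Seng\"ul, Quasistatic nonlinear viscoelasticity and gradient flows, \emph{J. Dynam. Differential Equations} 27 (2015), 405--442.

\bibitem{BCDD} E. Beno\^\i t, J.-L. Callot, F. Diener and M. Diener, Chasse au canard, \emph{Collect. Math.} 32 (1981), 37--119.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi, The Euler equations as a differential inclusion, \emph{Ann. of Math.} 170 (2009), 1417--1436.

\bibitem{FM} G. Friesecke and J. B. McLeod, Dynamics as a mechanism preventing the formation of finer and finer microstructure, \emph{Arch. Rational Mech. Anal.} 133 (1996), 199--247.

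\bibitem{HMNW} D. Hilhorst, H. Matano, T. N. Nguyen and H. Weber, On the large time behavior of the solutions of a nonlocal ordinary differential equation with mass conservation, \emph{J. Dynam. Differential Equations} 28 (2016), 707--731.

\bibitem{MS} S. M\"uller and V. \v Sver\'ak, Convex integration for Lipschitz mappings and counterexamples to regularity, \emph{Ann. of Math.} 157 (2003), 715--742.

\bibitem{NP} A. Novick-Cohen and R. L. Pego, Stable patterns in a viscous diffusion equation, \emph{Trans. Amer. Math. Soc.} 324 (1991), 331--351.

\bibitem{PP} S. Park and R. L. Pego, Convergence and non-convergence in a nonlocal gradient flow, arXiv:2308.04281.

\bibitem{Pe} R. L. Pego, Phase transitions in one-dimensional nonlinear viscoelasticity: admissibility and stability, \emph{Arch. Rational Mech. Anal.} 97 (1987), 353--394.

\bibitem{Se} Y. \c Seng\"ul, Nonlinear viscoelasticity of strain rate type: an overview, \emph{Proc. R. Soc. A} 477 (2021), 20200715.

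\bibitem{Tz} A. E. Tzavaras, Derivation of effective kinetic equations describing oscillations in viscoelasticity and in compressible Navier--Stokes, arXiv:2604.13330.

\end{thebibliography}

\end{document}
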